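\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\ge0}}
\newcommand{\agents}{\mathcal{A}}
\newcommand{\goods}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GD}{\mathcal{GD}}
\newcommand{\pdom}{\operatorname{pdom}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{A Short Proof that Nash Welfare Approximates\\ Competitive Equilibrium}
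\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg, Tao, and V\'egh (SODA 2025) proved that in a Fisher market with $\Sigma$-Gale-substitutes utilities, maximizing Nash welfare gives each agent at least half of the utility she has in any competitive equilibrium. Their proof analyses the dual of the Eisenberg--Gale program through its subgradients and its domain.

We give a proof of about a page in which the dual function does not appear. It rests on an inequality about a single agent, which bounds how far her Nash welfare bundle is from optimal once the prices supporting it are capped at the equilibrium prices. These bounds sum to at most zero, so all of them vanish. The only result we quote is the Lagrange multiplier theorem.
\end{abstract}

\section{Introduction}

Suppose that a set $\goods$ of divisible goods is to be shared by a set $\agents$ of agents, where agent $i$ has a concave utility function $u_i$ and a budget $b_i>0$. One may leave the division to a market, and obtain a \emph{competitive equilibrium}. Or one may choose the allocation that maximizes the \emph{Nash welfare}, that is, maximizes $\sum_i b_i\log u_i$. For utilities that are homogeneous of degree one, the two methods agree \citep{EG59,Eis61}. In general they do not. Nash welfare maximization remains a convex program, whereas equilibria can differ widely from one another and are PPAD-hard to find even for separable utilities \citep{CT09}.

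\citet{GTV} showed that, under a substitutes condition, no agent loses more than a factor of two by accepting the Nash welfare solution. The condition concerns the \emph{Gale demand} at prices $\bq$, which is the set of bundles $\bw$ maximizing the \emph{surplus} $b_i\log u_i(\bw)-\pr{\bq}{\bw}$. Formal definitions are in Section~\ref{sec:prelim}.

\begin{theorem}[{\citealp[Theorem 1.3]{GTV}}]\label{thm:main}
Let every agent of a Fisher market have a $\Sigma$-Gale-substitutes utility function. If $((\bx_i)_{i\in\agents},\bp)$ is a competitive equilibrium and $(\by_i)_{i\in\agents}$ maximizes Nash welfare, then $u_i(\by_i)\ge\frac12u_i(\bx_i)$ for all $i\in\agents$.
\end{theorem}

They also showed that the constant $\frac12$ is best possible, and that the hypothesis holds for all separable utilities and all non-satiable generalized network utilities.

\subsection{Our contributions}

We give a simpler proof of Theorem~\ref{thm:main} in its full generality, including zero prices, satiation, and non-differentiable utilities.

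Let $\bq$ be Lagrange multipliers for the Nash welfare problem, and let $\br=\bp\wedge\bq$ be the coordinatewise minimum of $\bp$ and $\bq$. The original proof shows that $\br$ minimizes the dual function of the Eisenberg--Gale program. It constructs a suitable subgradient of this function at $\br$. For this the function must be finite at $\br$, which is not automatic when some prices are zero. Finiteness is obtained from a second subgradient estimate along a sequence of prices, together with a closedness property of the domain. Seven lemmas support the argument \citep[Lemmas 4.1, 4.2, 5.1, 5.2, A.1, B.1, B.2]{GTV}.

We replace this analysis by one inequality between bundles (Lemma~\ref{lem:key}):
\begin{quote}
At prices $\br$, no bundle improves on the surplus of $\by_i$ by more than $\pr{\bq-\br}{\bx_i-\by_i}$.
\end{quote}
The inequality concerns one agent and involves no market. It is proved for one competing bundle at a time, so we need not know in advance that the surplus at $\br$ is bounded. The market enters only when we add up the bounds. Their sum is at most zero, since the Nash welfare allocation exhausts every good with $q_j>r_j$. Hence each $\by_i$ is itself a Gale demand at prices $\br\le\bp$, and the factor two follows. The proof uses no dual function, no subgradients or supergradients, and no existence theorem for Gale demand.

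\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:main} that we know of is that of \citet{GTV}, and we keep three of its ideas. The first is to compare the two solutions at $\bp\wedge\bq$. The second is to find a Gale demand below each equilibrium bundle: our Lemma~\ref{lem:below} is their Lemma 5.2. The third is to obtain the factor two by linearization: our Lemma~\ref{lem:tangent} is the inequality behind their Lemma 5.1. We prove both lemmas directly, without the supergradient optimality conditions. For Gale demand itself, see \citet{NS18} and \citet{GHV23}.

Taking the minimum of two price vectors is a classical device under the gross substitutes condition of \citet{KC82}. Walrasian prices then form a lattice \citep{GS99}, and indirect utility is submodular \citep{AM02}; Lemma~\ref{lem:key} can be viewed as a one-sided form of this submodularity. Two later results are close in spirit. For indivisible goods with strong gross substitutes valuations, \citet{ENP23} show that any prices at which demand can be met without overselling dominate the minimal Walrasian prices. \citet{GSV22} show, under a different substitutes condition and on a lattice of prices, that the minimum of two price vectors still supports one of the original quantity vectors. We use none of these results.

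\paragraph{Overview}
Section~\ref{sec:prelim} gives the definitions and states the multiplier theorem. Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:discussion} records which hypotheses it uses.

\section{Models and definitions}\label{sec:prelim}

The model is that of \citet{GTV}. The sets $\agents$ and $\goods$ are finite. Bundles and price vectors are elements of $\Rp^\goods$, and are compared coordinatewise. We write $\1$ for the all-ones vector and set $\log0=-\infty$.

\subsection{Utility functions}

A \emph{utility function} is a continuous, concave, non-decreasing function $u:\Rp^\goods\to\Rp$ that vanishes at $\0$ but not everywhere. Note that
\begin{equation}\label{eq:positive}
u(\delta\1)>0\qquad\text{for all }\delta>0 .
\end{equation}
Indeed, if $u(\bw)>0$, then $u(\delta\1)\ge u(t\bw)\ge t\,u(\bw)$ for small $t>0$.

For prices $\bp$ and a budget $b>0$, the \emph{demand} and the \emph{Gale demand} are the possibly empty sets
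\[
\D^u(\bp,b)=\arg\max\{u(\bw):\bw\ge\0,\ \pr{\bp}{\bw}\le b\},\qquad
\GD^u(\bp,b)=\arg\max_{\bw\ge\0}\bigl(b\log u(\bw)-\pr{\bp}{\bw}\bigr).
\]
By \eqref{eq:positive}, every bundle in either set has positive utility. The \emph{price domain} $\pdom(u)$ consists of the price vectors $\bp$ such that $b\log u(\bw)-\pr{\bp}{\bw}$ is bounded above in $\bw$ for some $b>0$. In particular, $\bp\in\pdom(u)$ whenever $\GD^u(\bp,b)$ is nonempty for some $b>0$.

\subsection{Competitive equilibrium and Nash welfare}

A \emph{Fisher market} has one unit of each good, and a utility function $u_i$ and a budget $b_i>0$ for each agent $i$. An allocation $(\bx_i)_{i\in\agents}$ of bundles is \emph{feasible} if $\sum_i\bx_i\le\1$. A feasible allocation and prices $\bp$ form a \emph{competitive equilibrium} if $\bx_i\in\D^{u_i}(\bp,b_i)$ for all $i$, and $\sum_ix_{ij}=1$ whenever $p_j>0$. A feasible allocation \emph{maximizes Nash welfare} if it solves the Eisenberg--Gale program
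\begin{equation}\label{eq:EG}\tag{EG}
\max\Bigl\{\sum_{i\in\agents}b_i\log u_i(\bw_i)\ :\ \sum_{i\in\agents}\bw_i\le\1,\ \ \bw_i\ge\0\text{ for all }i\Bigr\}.
\end{equation}

We use the textbook multiplier theorem, which requires no differentiability.

\begin{theorem}[{Lagrange multipliers; \citealp[Section 8.3, Theorem 1]{Lue69}}]\label{thm:lagrange}
Let $\Omega\subseteq\R^k$ be convex, $F:\Omega\to\R$ concave, $A\in\R^{\ell\times k}$, and $\mathbf{c}\in\R^\ell$. Suppose that some $\bw\in\Omega$ satisfies all the inequalities $A\bw\le\mathbf{c}$ strictly. If $\bw^*$ maximizes $F$ on $\{\bw\in\Omega:A\bw\le\mathbf{c}\}$, then there is $\boldsymbol\mu\in\Rp^\ell$ such that $\bw^*$ maximizes $F(\bw)-\pr{\boldsymbol\mu}{A\bw}$ on $\Omega$, and $\pr{\boldsymbol\mu}{\mathbf{c}-A\bw^*}=0$.
\end{theorem}

In both applications, $\Omega$ is the convex set on which all utilities involved are positive, and the logarithmic objective is $-\infty$ elsewhere. By \eqref{eq:positive}, $\Omega$ contains the optimal solutions, and giving each agent $\delta\1$ for a small $\delta>0$ yields a strictly feasible point of $\Omega$.

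\subsection{Gale substitute utilities}

\begin{definition}[\citealp{GTV}]\label{def:gs}
A utility function $u$ is \emph{$\Sigma$-Gale-substitutes} if the following hold for all $b>0$.
\begin{enumerate}[(i)]
\item If $\bq'\le\bq$ both lie in $\pdom(u)$ and $\by\in\GD^u(\bq,b)$, then some $\by'\in\GD^u(\bq',b)$ has $y'_j\le y_j$ for all $j$ with $q'_j=q_j$.
\item If $\bq\in\pdom(u)$, $0<b'\le b$, and $\by\in\GD^u(\bq,b)$, then some $\by'\in\GD^u(\bq,b')$ has $\by'\le\by$.
\item[($\Sigma$)] If $\0\in\pdom(u)$, $\bq\ge\0$, and $\by\in\GD^u(\0,b)$, then some $\by'\in\GD^u(\bq,b)$ has $\by'\le\by$.
\end{enumerate}
\end{definition}

\section{Agent-wise utility guarantee}\label{sec:proof}

The three lemmas concern one agent, with utility function $u$ and budget $b>0$. We denote her surplus by $S_{\bq}(\bw)=b\log u(\bw)-\pr{\bq}{\bw}$.

\begin{lemma}\label{lem:tangent}
If $\by\in\GD^u(\bq,b)$, then $u(\bw)\le u(\by)\bigl(1+\pr{\bq}{\bw-\by}/b\bigr)$ for every bundle $\bw$.
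\end{lemma}

\begin{proof}
For $0<t\le1$, the concavity of $u$ and the optimality of $\by$ give
\[
u(\by)+t\bigl(u(\bw)-u(\by)\bigr)\ \le\ u\bigl(\by+t(\bw-\by)\bigr)\ \le\ u(\by)\,\mathrm{e}^{t\pr{\bq}{\bw-\by}/b}.
\]
Subtract $u(\by)$, divide by $t$, and let $t\to0$.
\end{proof}

\begin{lemma}\label{lem:below}
If $u$ is $\Sigma$-Gale-substitutes and $\bx\in\D^u(\bp,b)$, then some $\bz\in\GD^u(\bp,b)$ has $\bz\le\bx$.
\end{lemma}

\begin{proof}
The bundle $\bx$ maximizes $b\log u(\bw)$ subject to $\pr{\bp}{\bw}\le b$. Theorem~\ref{thm:lagrange} gives $\theta\ge0$ with $\bx\in\GD^u(\theta\bp,b)$ and $\theta\pr{\bp}{\bx}=\theta b$. Lemma~\ref{lem:tangent} with $\bw=\0$ reads $0\le u(\bx)(1-\theta)$, so $\theta\le1$. If $\theta=0$, apply ($\Sigma$). Otherwise $\bx\in\GD^u(\bp,b/\theta)$ with $b/\theta\ge b$, and we apply (ii).
\end{proof}

The next lemma is the key inequality. The price vectors $\bp$ and $\bq$ in it need not be related in any way.

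\begin{lemma}\label{lem:key}
Let $u$ be $\Sigma$-Gale-substitutes, $\bx\in\D^u(\bp,b)$, $\by\in\GD^u(\bq,b)$, and $\br=\bp\wedge\bq$. Then
\begin{equation}\label{eq:key}
S_{\br}(\bw)\ \le\ S_{\br}(\by)+\pr{\bq-\br}{\bx-\by}\qquad\text{for every bundle }\bw .
\end{equation}
\end{lemma}

\begin{proof}
Take $\bz\le\bx$ in $\GD^u(\bp,b)$ by Lemma~\ref{lem:below}. For $0<\varepsilon<1$, put $\bs=(1-\varepsilon)\br+\varepsilon\bp$, so that $\br\le\bs\le\bp$. We have $\bs\in\pdom(u)$, because $\varepsilon b\log u(\bw)-\pr{\bs}{\bw}\le\varepsilon S_{\bp}(\bw)\le\varepsilon S_{\bp}(\bz)$ for all $\bw$.

By (i), some $\bz'\in\GD^u(\bs,b)$ has $z'_j\le z_j\le x_j$ whenever $s_j=p_j$. This covers every good with $q_j>r_j$, since such a good has $r_j=s_j=p_j$. Hence, for every $\bw$,
\[
S_{\bs}(\bw)\ \le\ S_{\bs}(\bz')\ \le\ S_{\br}(\bz')\ =\ S_{\bq}(\bz')+\pr{\bq-\br}{\bz'}\ \le\ S_{\bq}(\by)+\pr{\bq-\br}{\bx}.
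\]
The last expression equals the right-hand side of \eqref{eq:key}, and does not depend on $\varepsilon$. Keep $\bw$ fixed and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:lagrange} to the optimal solution $(\by_i)_{i\in\agents}$ of \eqref{eq:EG}. The Lagrangian is a sum of one term per agent. So we obtain prices $\bq$ such that $\by_i\in\GD^{u_i}(\bq,b_i)$ for all $i$, and $\sum_iy_{ij}=1$ whenever $q_j>0$.

Put $\br=\bp\wedge\bq$ and $\Delta_i=\pr{\bq-\br}{\bx_i-\by_i}$. Taking $\bw=\by_i$ in \eqref{eq:key} shows that $\Delta_i\ge0$. On the other hand,
\[
\sum_{i\in\agents}\Delta_i\ =\ \sum_{j:\,q_j>r_j}(q_j-r_j)\Bigl(\sum_{i\in\agents}x_{ij}-1\Bigr)\ \le\ 0 .
\]
Thus every $\Delta_i$ is zero, and \eqref{eq:key} says that $\by_i\in\GD^{u_i}(\br,b_i)$. Finally, $\pr{\br}{\bx_i}\le\pr{\bp}{\bx_i}\le b_i$, so Lemma~\ref{lem:tangent} with $\bw=\bx_i+\by_i$ gives
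\[
u_i(\bx_i)\ \le\ u_i(\bx_i+\by_i)\ \le\ u_i(\by_i)\Bigl(1+\frac{\pr{\br}{\bx_i}}{b_i}\Bigr)\ \le\ 2u_i(\by_i).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

Each part of Definition~\ref{def:gs} is invoked once: (ii) and ($\Sigma$) in Lemma~\ref{lem:below}, and (i) in Lemma~\ref{lem:key}. These properties supply the bundles $\bz$ and $\bz'$, so we never need the standing attainment assumption of \citet[Assumption 1]{GTV}. Nor do we use that the equilibrium sells out the goods with positive price. It is enough that the agents' demands at $\bp$ can be met from the supply.

The last display also bounds more than the theorem requires. An agent who received her equilibrium bundle \emph{in addition to} her Nash welfare bundle would at most double her utility.

\end{document}
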